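\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}

\title[The fractional Laplacian in a ball]{Ordering, nodal sets, and multiplicities for the fractional Laplacian in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an optimal interlacing theorem for the Dirichlet eigenvalues of $(-\Delta)^s$ in the $N$-dimensional ball. It identifies the third distinct eigenvalue and shows that the $k$-th eigenfunction is nonradial whenever $2\le k\le N(N+3)/2$. We also prove that, in every angular degree, the $n$-th radial profile has exactly $n-1$ zeros, and we find the asymptotics of the eigenvalues uniformly in the degree. As a consequence, the set of $s\in(0,1)$ for which the fractional analogue of Bourget's hypothesis fails is countable and dense. For all other $s$, Courant's nodal domain theorem holds in the ball.
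\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $B$ be the open unit ball of $\R^N$, $N\ge2$, and let $s\in(0,1)$. We study the eigenvalues $0<\lambda_1<\lambda_2\le\dots$ and the eigenfunctions of
\begin{equation}\label{eq:D}
\left\{
\begin{aligned}
(-\Delta)^s u&=\lambda u &&\text{in } B,\\
u&=0 &&\text{in } \R^N\setminus B,
\end{aligned}
\right.
\end{equation}
where $(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$.

The variables in \eqref{eq:D} separate. For $d\in\N=\{1,2,\dots\}$, let $\varphi_{d,n}(|x|)$, $n\in\N$, be the radial eigenfunctions in the $d$-dimensional unit ball, and let $\lambda_{d,1}\le\lambda_{d,2}\le\dots$ be their eigenvalues. Let $H_l$ be the space of homogeneous harmonic polynomials of degree $l\ge0$ on $\R^N$, and put $M_l=\dim H_l$. By \cite[Proposition 1.1]{DKK}, every function
\begin{equation}\label{eq:sep}
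V(x)\,\varphi_{N+2l,n}(|x|),\qquad V\in H_l\setminus\{0\},
\end{equation}
is an eigenfunction of \eqref{eq:D} with the eigenvalue $\lambda_{N+2l,n}$, and these functions span a dense subspace of $L^2(B)$. Throughout, we write
$$
\nu=\frac d2-1,\qquad \mu_{d,n}=\lambda_{d,n}^{1/(2s)}.
$$
In the local case $s=1$, the number $\mu_{d,n}$ is the $n$-th positive zero $j_{\nu,n}$ of the Bessel function $J_\nu$. Classical theory then describes the order of the eigenvalues, their multiplicities, and the nodal sets. No such explicit formula is available for $s<1$.

The most studied question has been the conjecture of \textsc{Ba\~nuelos \& Kulczycki} that second eigenfunctions are nonradial, that is, $\lambda_{N+2,1}<\lambda_{N,2}$. After partial results in \cite{BK,DKK,F}, it was proved by \textsc{Fall, Feulefack, Temgoua, \& Weth} \cite{FFTW} and by \textsc{Benedikt, Bobkov, Dhara, \& Girg} \cite{BBDG}. It is also known that $\lambda_{d,1}$ increases with $d$ \cite{DKK} and that radial eigenvalues are simple \cite{DFW}. Recently, \textsc{Kwa\'snicki \& Wszo{\l}a} \cite{KW} gave a short proof of the conjecture by Dirichlet--Neumann bracketing, which extends to complete Bernstein functions of $-\Delta$. Their bounds yield $\lambda_{N+2,n}<j_{N/2,n}^{2s}<\lambda_{N,n+1}$ for all $n$. They do not compare $\lambda_{N+4,n}$ with $\lambda_{N,n+1}$, and so they leave the third distinct eigenvalue undetermined. Our first result provides this comparison.

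\begin{theorem}\label{thm:order}
For all $s\in(0,1)$ and $d,n\in\N$,
\begin{equation}\label{eq:order}
\lambda_{d,n}<\lambda_{d+1,n}<\lambda_{d+2,n}<\lambda_{d+3,n}<\lambda_{d+4,n}<\lambda_{d,n+1}.
\end{equation}
The three smallest distinct eigenvalues of \eqref{eq:D} are $\lambda_{N,1}<\lambda_{N+2,1}<\lambda_{N+4,1}$, with multiplicities $1$, $N$, and $(N-1)(N+2)/2$. No $\lambda_k$ with $2\le k\le N(N+3)/2$ has a radial eigenfunction.

The same holds if $|\xi|^{2s}$ is replaced by $\psi(|\xi|)$, where $\psi$ is any increasing symbol admissible in the sense of Section \ref{sec:frame}. This includes $|\xi|^{2s}$ with any $s>0$, and $\log|\xi|$.
\end{theorem}

The shift $4$ in \eqref{eq:order} is optimal, see Remark \ref{rem:sharp}.

We turn to nodal sets. \textsc{Fall \& Weth} \cite{FW} proved that $\varphi_{d,2}$ changes sign exactly once. \textsc{Zhang} \cite{Z} recently proved that the $n$-th eigenfunction in an interval has exactly $n-1$ zeros, which determines the number of zeros of $\varphi_{d,n}$ for $d=1$ and $d=3$. We settle all dimensions.

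\begin{theorem}\label{thm:nodal}
Let $s\in(0,1)$, $d\ge2$, and $n\in\N$. Then $\varphi_{d,n}$ has exactly $n-1$ zeros in $[0,1)$, and all of them are simple. Thus the nodal set of \eqref{eq:sep} in $B$ consists of the cone $\{V=0\}$ and $n-1$ concentric spheres. The eigenfunction \eqref{eq:sep} has at most $k$ nodal domains, where $k$ is the least index with $\lambda_k=\lambda_{N+2l,n}$.
\end{theorem}

The asymptotics of individual eigenvalues is known for the interval \cite{K2,Z}. In higher dimensions, two-term formulas are known for eigenvalue sums \cite{FG} and for the counting function \cite{Iv}. To describe the individual eigenvalues of the ball, we define, for $\tau>0$ and $\beta\in[0,1]$,
\begin{equation}\label{eq:Theta}
\gamma_s(\tau)=-\frac1\pi\Arg\left(1-\tau^se^{i\pi s}\right)\in(0,1-s),
\qquad
\Theta_s(\beta)=\int_0^\infty\frac{\gamma_s(\tau)\,d\tau}{2(1+\tau)\sqrt{\tau+\beta^2}}.
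\end{equation}

\begin{theorem}\label{thm:asym}
Let $s\in(0,1)$. As $d+n\to\infty$ with $d\ge2$,
$$
\mu_{d,n}=j_{\nu,n}-\Theta_s\left(\frac{\nu}{j_{\nu,n}}\right)+o(1).
$$
In particular, $\mu_{d,n}=\left(n+\frac{d+s-4}{4}\right)\pi+o(1)$ as $n\to\infty$ with $d$ fixed.
\end{theorem}

For $s=1$, eigenvalues of different degrees $l$ never coincide. This is Bourget's hypothesis, proved by \textsc{Siegel}, see \cite[Section 15.28]{W}. Its fractional analogue is stated as an open problem in \cite[Section 2.4]{BBDG}. Let $E_N$ be the set of $s\in(0,1)$ for which it fails, that is, for which $\lambda_{N+2l,n}=\lambda_{N+2l',n'}$ with some $l\ne l'$ and some $n,n'$.

\begin{theorem}\label{thm:bourget}
For every $N\ge2$, the set $E_N$ is countable and dense in $(0,1)$. Moreover:
\begin{enumerate}
\item[(i)] If $s\notin E_N$, then each $\lambda_{N+2l,n}$ has multiplicity exactly $M_l$, and every eigenfunction associated with $\lambda_k$ has at most $k$ nodal domains.
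\item[(ii)] For a dense set of $s$, some eigenvalue has both a radial and a nonradial eigenfunction.
\end{enumerate}
\end{theorem}

One case of Courant's theorem in the ball is left open: for $s\in E_N$, we do not bound the number of nodal domains of a sum of eigenfunctions of different degrees.

Let us describe the proofs. After the Fourier transform, the radial problems in all dimensions are posed on one class of entire functions and differ only by a power weight. This formulation was used for the lowest eigenvalue in \cite{Car}. We obtain Theorem \ref{thm:order} by adapting familiar arguments on zeros of orthogonal polynomials, including Markov's monotonicity theorem \cite[Sections 3.3 and 6.12]{Sz}; see \cite{Tr} for related results on Toeplitz matrices. Next, we write $\varphi_{d,n}$ as a Bessel function minus a positive, increasing, log-convex function, which gives Theorem \ref{thm:nodal}. Representations of this kind go back to \textsc{Kwa\'snicki} \cite{K1} on the half-line. On the interval, \textsc{Zhang} \cite{Z} likewise passes from the positivity of a Laplace transform to a representation, and then to the nodal count. Our representation also gives the compactness needed for a blow-up at the boundary, which proves Theorem \ref{thm:asym}. Finally, radial eigenvalues and first eigenvalues of high degree move with $s$ at different speeds, so they have to cross.

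\section{Preliminaries}

\subsection{Functional framework}\label{sec:frame}
We use $\widehat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$. A function $\psi:(0,\infty)\to\R$ is called \emph{admissible} if it is continuous, strictly increasing, integrable on $(0,1)$, and tends to $+\infty$ with at most polynomial growth. The Dirichlet problem for $\psi(|\xi|)$ in the unit ball of $\R^d$ is defined by the form $(2\pi)^{-d}\int\psi(|\xi|)|\widehat u|^2\,d\xi$. Its domain consists of the $u\in L^2(\R^d)$ which vanish outside the ball and for which the integral converges. Since $\|\widehat u\|_\infty\le C\|u\|_2$, the form is closed and bounded below. Since $\psi\to+\infty$, the spectrum is discrete. The choice $\psi(k)=k^{2s}$ gives the weak formulation of \eqref{eq:D}.

The decomposition \eqref{eq:sep} holds for every admissible $\psi$, because it rests only on Bochner's relation \cite[Chapter IV]{SW}. Namely, for $V\in H_l$, the Fourier transform of $V(x)f(|x|)$ in $\R^N$ is a constant multiple of $V(\xi)F(|\xi|)$, where $F(|\cdot|)$ is the Fourier transform of $f(|\cdot|)$ in $\R^{N+2l}$.

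Let $\cP$ be the space of even entire functions $F$ which are real on $\R$ and satisfy $|F(z)|\le C(1+|z|)^me^{|\im z|}$ for some $C,m$. By the Paley--Wiener--Schwartz theorem, the relation $\widehat u(\xi)=F(|\xi|)$ identifies the real radial functions in the form domain with
$$
\cP_d^\psi=\Big\{F\in\cP:\ \int_0^\infty(1+|\psi(k)|)F(k)^2k^{d-1}\,dk<\infty\Big\}.
$$
Only the behaviour of $F(k)$ as $k\to\infty$ matters for the convergence of this integral. Each radial eigenvalue is an average of values of $\psi$, so we can write it as $\lambda_{d,n}=\psi(\mu_{d,n})$ with $\mu_{d,n}=\mu_{d,n}(\psi)>0$. For $\mu>0$, set
$$
Q^\psi_{d,\mu}(F,H)=\int_0^\infty(\psi(k)-\psi(\mu))F(k)H(k)k^{d-1}\,dk.
$$
A nonzero $F\in\cP_d^\psi$ corresponds to an eigenfunction with the eigenvalue $\psi(\mu)$ if and only if $Q^\psi_{d,\mu}(F,H)=0$ for all $H\in\cP_d^\psi$. We denote by $F_{d,n}$ the function corresponding to $\varphi_{d,n}$. By the min-max principle,
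\begin{equation}\label{eq:minmax}
\mu_{d,n}<\mu\quad\text{if } Q^\psi_{d,\mu}\text{ is negative definite on an $n$-dimensional subspace of }\cP_d^\psi.
\end{equation}

\subsection{Comparison of radial eigenvalues}

\begin{lemma}\label{lem:zero}
Let $\psi$ be admissible, and let $F\in\cP_d^\psi$ correspond to an eigenfunction. Then $F(i\sqrt t)\ne0$ for all $t\ge0$. In particular, all radial eigenvalues are simple.
\end{lemma}
\begin{proof}
Let $\psi(\mu)$ be the eigenvalue, and suppose that $F(i\sqrt t)=0$. Since $F$ is even, the function $H(z)=F(z)(z^2-\mu^2)/(z^2+t)$ is entire, and it belongs to $\cP_d^\psi$. As $\psi$ is strictly increasing,
$$
0=Q^\psi_{d,\mu}(F,H)=\int_0^\infty\frac{(\psi(k)-\psi(\mu))(k^2-\mu^2)}{k^2+t}F(k)^2k^{d-1}\,dk>0,
$$
a contradiction. An eigenspace of dimension at least two would contain a nonzero $F$ with $F(0)=0$, so the eigenvalues are simple.
\end{proof}

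\begin{lemma}\label{lem:comp}
Let $\psi,\tilde\psi$ be admissible, $d,\tilde d,n\in\N$, and $\mu=\mu_{d,n}(\psi)$. Assume that, for some $c>0$,
$$
c\,(\tilde\psi(k)-\tilde\psi(\mu))k^{\tilde d}<(\psi(k)-\psi(\mu))k^d\quad\text{for all }k>0,\ k\ne\mu.
$$
Then $\mu_{\tilde d,n}(\tilde\psi)<\mu$.
\end{lemma}
\begin{proof}
The assumption for large $k$ gives $\cP_d^\psi\subset\cP_{\tilde d}^{\tilde\psi}$. For a nonzero $F$ in the span of $F_{d,1},\dots,F_{d,n}$, we have $c\,Q^{\tilde\psi}_{\tilde d,\mu}(F,F)<Q^\psi_{d,\mu}(F,F)\le0$. Now apply \eqref{eq:minmax}.
\end{proof}

\begin{lemma}\label{lem:four}
For every admissible $\psi$ and all $d,n\in\N$, we have $\mu_{d+4,n}<\mu_{d,n+1}$.
\end{lemma}
\begin{proof}
Put $\mu=\mu_{d,n+1}$. By simplicity, $Q^\psi_{d,\mu}(F,F)<0$ for every $F$ in the span of $F_{d,1},\dots,F_{d,n+1}$ which is not a multiple of $F_{d,n+1}$. Let $S$ be the subspace of this span defined by $F(0)=0$. Since $F_{d,n+1}(0)\neq0$ by Lemma \ref{lem:zero}, we see that $\dim S=n$ and that $Q^\psi_{d,\mu}$ is negative definite on $S$. Each $F\in S$ has the form $F(z)=z^2H(z)$ with $H\in\cP_{d+4}^\psi$, and $Q^\psi_{d+4,\mu}(H,H)=Q^\psi_{d,\mu}(F,F)$. The claim follows from \eqref{eq:minmax}.
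\end{proof}

From now on, $\psi(k)=k^{2s}$ with $s\in(0,1)$, unless stated otherwise. We put $j_{\nu,0}=0$. The bounds \eqref{eq:bracket} below are known, see \cite{CS,Na} and \cite[Theorem 1.3]{KW}, but they follow at once from the preceding lemmas.

\begin{lemma}\label{lem:bracket}
For all $d,n\in\N$,
\begin{equation}\label{eq:bracket}
j_{\nu+1,n-1}<\mu_{d,n}<j_{\nu,n}.
\end{equation}
If $d\ge3$, then also $j_{\nu-1,n}<\mu_{d,n}$.
\end{lemma}
\begin{proof}
For $x>0$, $x\neq1$, we have $s(1-1/x)<x^s-1<s(x-1)$. With $x=k^2/\mu^2$, this reads
$$
s\mu^{2s}(k^2-\mu^2)k^{-2}<k^{2s}-\mu^{2s}<s\mu^{2s-2}(k^2-\mu^2).
$$
We apply Lemma \ref{lem:comp} to compare with the symbol $k^2$. The right inequality gives $\mu_{d,n}<j_{\nu,n}$. The left one, with $\tilde d=d-2$, gives $j_{\nu-1,n}<\mu_{d,n}$ for $d\ge3$. Hence $j_{\nu+1,n-1}<\mu_{d+4,n-1}<\mu_{d,n}$ for all $d\ge1$ and $n\ge2$, by Lemma \ref{lem:four}.
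\end{proof}

\subsection{A representation of radial eigenfunctions}
Let $d\ge2$, and let $\sigma$ be the uniform probability measure on $\mathbb S^{d-1}$. Define
$$
\cJ(z)=\Gamma(\nu+1)(2/z)^\nu J_\nu(z)=\prod_{k\ge1}\Big(1-\frac{z^2}{j_{\nu,k}^2}\Big),
\qquad
\cI(r)=\int_{\mathbb S^{d-1}}e^{r\omega_1}\,d\sigma(\omega).
$$
The smooth radial solutions of $\Delta v=-\mu^2v$ and $\Delta v=tv$ in a ball centred at $0$ are $v(0)\cJ(\mu|x|)$ and $v(0)\cI(\sqrt t|x|)$, respectively. Standard facts on Bessel functions used below can be found in \cite[Chapter XV]{W}.

We shall twice use the following form of Cauchy's formula. Let $f$ be holomorphic in $\mathbb C\setminus(-\infty,0]$, real on $(0,\infty)$, and continuous on the closed upper half-plane, with $f(z)=O(|z|^{-\varepsilon})$ at infinity for some $\varepsilon>0$. Then
\begin{equation}\label{eq:cauchy}
f(t)=-\frac1\pi\int_0^\infty\frac{\im f(-\tau+i0)}{t+\tau}\,d\tau,\qquad t>0.
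\end{equation}

\begin{proposition}\label{prop:rep}
Let $d\ge2$ and $\mu=\mu_{d,n}$. After a change of sign if necessary,
$$
\varphi_{d,n}(r)=A\cJ(\mu r)-G(r),\qquad 0\le r<1,
$$
where $A\in\R$, the function $G$ is smooth, positive, strictly increasing and log-convex on $[0,1)$, and $G(1-)=A\cJ(\mu)$.
\end{proposition}
\begin{proof}
In this proof, $B$ is the unit ball of $\R^d$. Put $u(x)=\varphi_{d,n}(|x|)$, $F=F_{d,n}$, and $\lambda=\mu^{2s}$. By \cite[Proposition 4]{SV} and \cite[Proposition 1.1]{ROS}, $u\in C^{0,s}(\R^d)$. The function $F$ is real on the imaginary axis, so by Lemma \ref{lem:zero} we may choose the sign such that
$$
F(i\sqrt t)=\int_Bu(y)\cI(\sqrt t|y|)\,dy>0\quad\text{for all }t\ge0.
$$

\emph{Step 1: $(-\Delta)^su$ is negative outside $\overline B$.} For $|x|>1$, we have $(-\Delta)^su(x)=-g(x)$, where
$$
g(x)=c_{d,s}\int_B\frac{u(y)}{|x-y|^{d+2s}}\,dy
$$
and $c_{d,s}>0$ is the usual constant. Set $g=0$ in $\overline B$. Let $K_t>0$ be the convolution kernel of $(t-\Delta)^{-1}$ in $\R^d$. Writing $K_t$ as the Laplace transform of the heat kernel, we get $c_{d,s}|x|^{-d-2s}=c\int_0^\infty t^sK_t(x)\,dt$ with $c>0$. The function $K_t(x-\cdot)$ solves $\Delta v=tv$ in $\{|y|<|x|\}$, so its mean over the sphere $\{|y|=r\}$ equals $K_t(x)\cI(\sqrt t\,r)$ for $r<|x|$. Since $u$ is radial,
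$$
g(x)=c\int_0^\infty t^sK_t(x)F(i\sqrt t)\,dt>0,\qquad |x|>1.
$$
Moreover, $|u(y)|\le C|x-y|^s$ for $|x|>1$, whence $g(x)\le C(|x|-1)^{-s}$. As $g(x)=O(|x|^{-d-2s})$ at infinity, $g\in L^1(\R^d)$.

\emph{Step 2: the equation in $\R^d$.} The distribution $T=(-\Delta)^su-\lambda u+g$ is supported in $\partial B$. We claim that $T=0$. Let $\zeta\in C_c^\infty(\R^d)$ and $\zeta_\varepsilon=\zeta\chi_\varepsilon$. Here $0\le\chi_\varepsilon\le1$ is smooth, equals $1$ near $\partial B$, is supported within distance $\varepsilon$ of $\partial B$, and satisfies $|\nabla\chi_\varepsilon|\le C/\varepsilon$. Then $T(\zeta)=T(\zeta_\varepsilon)$ and $\|\zeta_\varepsilon(\cdot+h)-\zeta_\varepsilon\|_1\le C\min\{|h|,\varepsilon\}$. Therefore,
$$
\iint\frac{|u(x+h)-u(x)|\,|\zeta_\varepsilon(x+h)-\zeta_\varepsilon(x)|}{|h|^{d+2s}}\,dx\,dh\le C\int\frac{\min\{|h|,\varepsilon\}}{|h|^{d+s}}\,dh=C'\varepsilon^{1-s}.
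$$
Also $\int(g-\lambda u)\zeta_\varepsilon\,dx\to0$ as $\varepsilon\to0$. Thus $T=0$, that is,
\begin{equation}\label{eq:fourier}
(|\xi|^{2s}-\lambda)\widehat u(\xi)=-\widehat g(\xi).
\end{equation}

\emph{Step 3: inversion.} Apply \eqref{eq:cauchy} to $(z^s-\lambda)^{-1}$ with its pole at $z=\mu^2$ removed. We obtain
\begin{equation}\label{eq:resolvent}
\frac1{t^s-\lambda}=\frac{\mu^{2-2s}}{s(t-\mu^2)}+\int_0^\infty\frac{\eta(\tau)}{t+\tau}\,d\tau,
\qquad
\eta(\tau)=\frac{\tau^s\sin\pi s}{\pi|\tau^se^{i\pi s}-\lambda|^2}>0.
\end{equation}
Since $\|K_\tau\|_1=1/\tau$ and $\int_0^\infty\eta(\tau)\tau^{-1}\,d\tau<\infty$, the radial function $G=\int_0^\infty\eta(\tau)K_\tau*g\,d\tau$ belongs to $L^1(\R^d)$. By \eqref{eq:fourier} and \eqref{eq:resolvent},
$$
(\Delta+\mu^2)(u+G)=s^{-1}\mu^{2-2s}g\quad\text{in the sense of distributions}.
$$
As $g=0$ in $B$, it follows that $u+G=A\cJ(\mu|x|)$ a.e.\ in $B$ for some $A$.

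For the same reason, $K_\tau*g$ solves $\Delta v=\tau v$ in $B$. Hence, for $r=|x|<1$,
$$
G(r)=\int_0^\infty\eta(\tau)\,(K_\tau*g)(0)\,\cI(\sqrt\tau\,r)\,d\tau,
$$
and $(K_\tau*g)(0)>0$ by Step 1. This expression increases with $r$ and is finite a.e., so it is finite on $[0,1)$. By the definition of $\cI$, it is the two-sided Laplace transform of a positive symmetric measure not concentrated at $0$. So $G$ is smooth, positive, strictly increasing, and log-convex. Finally, $u$ is continuous and vanishes on $\partial B$, which gives $G(1-)=A\cJ(\mu)$.
\end{proof}

\subsection{A problem on the half-line}
We first collect the properties of the functions \eqref{eq:Theta}.

\begin{lemma}\label{lem:Theta}
The function $\Theta_s$ is continuous on $[0,1]$, and $0<\Theta_s(\beta)\le\Theta_s(0)=(1-s)\pi/4$. The difference $\Theta_s(0)-\Theta_s(1)$ is strictly decreasing in $s\in(0,1)$.
\end{lemma}
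\begin{proof}
Continuity and the inequalities are clear. We have $\gamma_s(\tau)+\gamma_s(1/\tau)=1-s$. The measure $d\tau/(2(1+\tau)\sqrt\tau)$ has mass $\pi/2$ and is invariant under $\tau\mapsto1/\tau$. This gives the value of $\Theta_s(0)$. With $w=\tau^se^{i\pi s}$, we have $\im w>0$ and
$$
\pi\,\partial_s\gamma_s(\tau)=-\frac1s\im\frac{w\log w}{w-1}=-\frac1s\int_0^\infty\im\Big(\frac{w}{w+y}\Big)\frac{dy}{1+y}<0.
$$
Since $\Theta_s(0)-\Theta_s(1)$ is the integral of $\gamma_s$ against a positive weight independent of $s$, the last claim follows.
\end{proof}

The next lemma identifies the phase of a blow-up limit. The factorization in its proof is the one used by \textsc{Kwa\'snicki} \cite{K1} to construct eigenfunctions on the half-line.

\begin{lemma}\label{lem:half}
Let $\beta\in[0,1]$ and $\alpha=\sqrt{1-\beta^2}$. Let $a$ solve $a''+\alpha^2a=0$ on $\R$, and let $b$ be a nonincreasing function on $(0,\infty)$ with $0\le b(x)\le e^{-\beta x}$. Set $U=a-b$ on $(0,\infty)$ and $U=0$ on $(-\infty,0]$. If the distribution $T=(\beta^2-\partial_x^2)^sU-U$ vanishes on $(0,\infty)$, then $a(-\Theta_s(\beta))=0$.
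\end{lemma}
\begin{proof}
Write $\gamma=\gamma_s$ and $\Theta=\Theta_s(\beta)$. Let $\cA$ be the convolution algebra of finite sums of derivatives of finite measures on $\R$. If $\beta=1$, we require these measures to have finite first moments. The function $U$ is bounded if $\beta<1$ and grows at most linearly if $\beta=1$. Hence $\cA$ acts on $U$ by convolution, and this action is associative. The kernel of $(\beta^2-\partial_x^2)^s$ belongs to $\cA$: it is the sum of a compactly supported distribution and an integrable function, and the latter decays exponentially if $\beta>0$.

The function $\omega(z)=(z^s-1)/(s(z-1))$ has no zeros in the slit plane, $\omega(1)=1$, and the argument of $\omega(-\tau+i0)$ is $-\pi\gamma(\tau)$. Applying \eqref{eq:cauchy} to $\log\omega(z)/(z-1)$, we get
$$
\log\omega(t)=\int_0^\infty\Big(\frac1{t+\tau}-\frac1{1+\tau}\Big)\gamma(\tau)\,d\tau.
$$
Substituting $t=\xi^2+\beta^2$ and $\tau=p^2-\beta^2$, we arrive at
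\begin{equation}\label{eq:WH}
(\xi^2+\beta^2)^s-1=\frac{s(\xi^2-\alpha^2)}{\Phi(i\xi)\Phi(-i\xi)},
\qquad
\Phi(z)=\exp\int_\beta^\infty\Big(\frac p{p^2+\alpha^2}-\frac1{p+z}\Big)\gamma(p^2-\beta^2)\,dp.
\end{equation}
Since $0\le\gamma\le1$, the function $\Phi$ is a complete Bernstein function by \cite[Theorem 6.10]{SSV}. We have $\Phi(0)>0$ because $\gamma(\tau)=O(\tau^s)$ at zero, and $\Phi(+\infty)=\infty$ because $\gamma(\infty)=1-s>0$. By the L\'evy--Khintchine formula, $\Phi$ is the Laplace transform of some $R\in\cA$ supported in $[0,\infty)$. The completely monotone function $1/\Phi$ is the Laplace transform of a finite positive measure $W$ on $[0,\infty)$ with $W(\{0\})=0$. If $\beta=1$, the required first moments are finite, since $\Phi$ and $1/\Phi$ are then holomorphic near $0$.

We next note that
\begin{equation}\label{eq:shift}
W*a=a(\cdot-\Theta).
\end{equation}
Indeed, $\Theta=\int_\beta^\infty\gamma(p^2-\beta^2)(p^2+\alpha^2)^{-1}\,dp$. For $\alpha>0$, this gives $\Phi(\pm i\alpha)=e^{\pm i\alpha\Theta}$. For $\alpha=0$, it gives $\Phi(0)=1$ and $\Phi'(0)=\Theta$. In both cases \eqref{eq:shift} follows.

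Put $Z=W*U$, and let $\check R$ be the reflection of $R$ about $0$. By \eqref{eq:WH},
$$
\check R*T=-s(Z''+\alpha^2Z).
$$
Both $\check R$ and $T$ are supported in $(-\infty,0]$. Thus $Z$ agrees a.e.\ on $(0,\infty)$ with a solution $Z_0$ of $Z_0''+\alpha^2Z_0=0$. For small $x>0$, we have $|Z(x)|\le CW([0,x])$, so $Z_0(0)=0$.

By dominated convergence, $Z(x)-(W*a)(x)\to-b(\infty)/\Phi(0)$ as $x\to+\infty$. Hence $Z_0-W*a$ is a solution of the same differential equation which has a finite limit at $+\infty$. This limit is zero if $\alpha=0$, since then $b(\infty)=0$. In either case the solution vanishes identically. By \eqref{eq:shift}, $a(-\Theta)=Z_0(0)=0$.
\end{proof}

\subsection{Dependence on the order}

\begin{lemma}\label{lem:analytic}
For $d\ge2$ and $n\in\N$, the function $s\mapsto\lambda_{d,n}$ extends analytically to a neighbourhood of $(0,1]$, and its value at $s=1$ is $j_{\nu,n}^2$.
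\end{lemma}
\begin{proof}
For $s\in(0,1]$, the Green function of $(-\Delta)^s$ in the unit ball of $\R^d$ is
$$
\frac{\Gamma(d/2)}{4^s\pi^{d/2}\Gamma(s)^2}\int_0^{(1-|x|^2)(1-|y|^2)}\frac{\theta^{s-1}\,d\theta}{(\theta+|x-y|^2)^{d/2}},
$$
see \cite{BGR} for $s<1$; the case $s=1$ is classical. So the Green operator equals an entire function of $s$ times $\int_0^1\theta^{s-1}T_\theta\,d\theta$, where $T_\theta$ does not depend on $s$ and has a kernel between $0$ and $(\theta+|x-y|^2)^{-d/2}$. The Schur test gives $\|T_\theta\|_{L^2\to L^2}\le C(1+|\log\theta|)$. Hence the Green operator is holomorphic in $\{\operatorname{Re}s>0\}$ in the operator norm.

For $s\in(0,1]$, its restriction to radial functions is compact and self-adjoint, and its $n$-th largest eigenvalue is $1/\lambda_{d,n}$. This eigenvalue is continuous in $s$ by the min-max principle and simple by Lemma \ref{lem:zero}. It is therefore analytic, see \cite[Chapter VII, \S1.3]{Kato}.
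\end{proof}

\section{Proof of Theorem \ref{thm:order}}
Let $\psi$ be admissible and $\mu=\mu_{d+1,n}$. For $k\ne\mu$,
$$
\mu\,(\psi(k)-\psi(\mu))k^d<(\psi(k)-\psi(\mu))k^{d+1}.
$$
So Lemma \ref{lem:comp} gives $\mu_{d,n}<\mu_{d+1,n}$. Together with Lemma \ref{lem:four}, this proves \eqref{eq:order}.

If $n\ge2$, then $\lambda_{N+2l,n}\ge\lambda_{N,2}>\lambda_{N+4,1}$. If $l\ge3$, then $\lambda_{N+2l,1}>\lambda_{N+4,1}$. By \eqref{eq:sep}, the three smallest distinct eigenvalues are thus $\lambda_{N+2l,1}$ with $l=0,1,2$, and their eigenspaces are $\{V(x)\varphi_{N+2l,1}(|x|):V\in H_l\}$. It remains to note that $M_0=1$, $M_1=N$, and $M_2=(N-1)(N+2)/2$ add up to $N(N+3)/2$. \qed

\section{Proof of Theorem \ref{thm:nodal}}
Let $\mu=\mu_{d,n}$. By Proposition \ref{prop:rep}, $\varphi:=\varphi_{d,n}=y-G$, where $y(r)=A\cJ(\mu r)$ and $0<G<y(1)$ on $[0,1)$. Put $r_k=j_{\nu+1,k}/\mu$ for $0\le k\le n-1$. By \eqref{eq:bracket},
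$$
0=r_0<\dots<r_{n-1}<1<j_{\nu,n}/\mu.
$$
The $r_k$ are the consecutive critical points of $y$. Since the zeros of $J_\nu$ and $J_{\nu+1}$ interlace, the values $y(r_k)$ alternate in sign, and $y$ is positive and decreasing on $[r_{n-1},1]$. In particular, $\varphi>0$ on $[r_{n-1},1)$.

The equation $\cJ''+\frac{d-1}z\cJ'+\cJ=0$ shows that $\cJ^2+\cJ'^2$ is nonincreasing. Hence
$$
|y(r_k)|\ge y(r_{n-1})>y(1)>G(r_k),\qquad 0\le k\le n-1,
$$
and so $\varphi(r_k)$ is nonzero and has the sign of $y(r_k)$.

Fix $1\le k\le n-1$. On $[r_{k-1},r_k]$, the function $y$ is monotone and has one zero $z_k$. Let $e_k$ be the endpoint at which $y>0$. Wherever $y\le0$, we have $\varphi<0$. Between $z_k$ and $e_k$, the function $\varphi$ has the sign of $h=\log y-\log G$. The product formula for $\cJ$ shows that $\log y$ is concave there. Since $G$ is log-convex, $h$ is concave. It tends to $-\infty$ at $z_k$ and is positive at $e_k$. Therefore, $h$ has exactly one zero, and $h'\ne0$ at this zero. At the same point, $\varphi'=yh'\ne0$. Thus $\varphi$ has exactly $n-1$ zeros in $[0,1)$, and they are simple.

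Consider now the eigenfunction \eqref{eq:sep}, and put $m=M_0+\dots+M_{l-1}$, with $m=0$ if $l=0$. By Courant's theorem on $\mathbb S^{N-1}$, the spherical harmonic $V$ has at most $m+1$ nodal domains. So \eqref{eq:sep} has at most $n(m+1)$ nodal domains. By Theorem \ref{thm:order}, $\lambda_{N+2l',n'}<\lambda_{N+2l,n}$ whenever $l'\le l$, $n'\le n$, and $(l',n')\ne(l,n)$. Counting these eigenvalues with multiplicities, we obtain
$$
k\ge1+nm+(n-1)M_l\ge n(m+1).
$$
This completes the proof. \qed

\section{Proof of Theorem \ref{thm:asym}}
It suffices to show that every sequence of pairs $(d,n)$ with $d\ge2$ and $d+n\to\infty$ has a subsequence along which the formula holds. We omit the index of the sequence and write $\mu=\mu_{d,n}$. Lemma \ref{lem:bracket} gives $\mu>j_{\nu+1,n-1}$, and also $\mu>j_{\nu-1,1}>\nu-1$ if $d\ge4$. Hence $\mu\to\infty$. Passing to a subsequence, we may assume that $\nu/\mu\to\beta\in[0,1]$ and that $d=N+2l$ with a fixed $N\in\{2,3\}$. Then $l/\mu\to\beta$.

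\emph{Step 1: the blow-up.} By \eqref{eq:sep}, $v(x)=(x_1+ix_2)^l\varphi_{d,n}(|x|)$ is a complex-valued eigenfunction of \eqref{eq:D} in $\R^N$ with the eigenvalue $\mu^{2s}$. By Proposition \ref{prop:rep}, for $0<r=|x|<1$,
$$
v(x)=\Big(\frac{x_1+ix_2}{r}\Big)^l\left(r^{1-N/2}Y(\mu r)-r^lG(r)\right),
$$
where $Y$ is a constant multiple of $J_\nu$ and $0<G<Y(\mu)$. We normalize $v$ by $Y(\mu)^2+Y'(\mu)^2=1$.

Along a further subsequence, Bessel's equation shows that $Y(\mu-t)\to a(t)$ in $C^1_{\rm loc}(\R)$, where $a\not\equiv0$ and $a''+(1-\beta^2)a=0$. The functions $t\mapsto(1-t/\mu)^lG(1-t/\mu)$ are positive and nonincreasing on $(0,\mu)$, and they are bounded by $e^{-lt/\mu}$. By Helly's theorem, we may assume that they converge pointwise to a nonincreasing function $b$ with $0\le b(t)\le e^{-\beta t}$. Define $U$ as in Lemma \ref{lem:half}, and put $\tilde v(y)=v(e_1-y/\mu)$. For fixed $y$ and $x=e_1-y/\mu$,
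$$
|x|=1-\frac{y_1}\mu+O(\mu^{-2}),\qquad \frac{x_1+ix_2}{|x|}=1-\frac{iy_2}\mu+O(\mu^{-2}).
$$
Therefore, $\tilde v(y)\to e^{-i\beta y_2}U(y_1)$ for a.e.\ $y\in\R^N$.

\emph{Step 2: bounds.} Bessel's equation gives Lommel's identity, whose right-hand side is nondecreasing in $z$. Thus
\begin{equation}\label{eq:lommel}
z^2Y'(z)^2+(z^2-\nu^2)Y(z)^2=2\int_0^zY(t)^2t\,dt\le\mu^2,\qquad 0<z\le\mu.
\end{equation}
Taking $z=\mu$, we see that $\|v\|_{L^2(B)}\le C$, and hence $\|\tilde v\|_{L^1(\R^N)}\le C\mu^N$.

If $\beta<1$, put $\varepsilon=(1-\beta)/2$. For large $\mu$, \eqref{eq:lommel} gives $|Y|\le C$ on $[(1-\varepsilon)\mu,\mu]$. So $|\tilde v(y)|\le C$ for $|y|\le\varepsilon\mu$.

If $\beta=1$, put $\varepsilon=1/2$. Then \eqref{eq:lommel} gives $|Y'(z)|\le2$ for $\max\{\nu,\mu/2\}\le z\le\mu$, while $|Y|$ increases on $[0,\nu]$. Hence $|Y(z)|\le1+2(\mu-z)$ on $[\mu/2,\mu]$. So $|\tilde v(y)|\le C(1+|y|)$ for $|y|\le\varepsilon\mu$.

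\emph{Step 3: the limit equation.} Write $y=(y_1,y')$. Fix $\chi\in C_c^\infty(\R^{N-1})$ with $\int e^{-i\beta y_2}\chi(y')\,dy'=1$. If $\beta=1$, we require in addition that $\int\chi\,dy'=0$. Let $\phi\in C_c^\infty(0,\infty)$ and $\zeta(y)=\phi(y_1)\chi(y')$. For large $\mu$, the support of $\zeta$ lies in the ball $\{|y-\mu e_1|<\mu\}$, and thus
\begin{equation}\label{eq:test}
\int_{\R^N}\tilde v\,\big((-\Delta)^s\zeta-\zeta\big)\,dy=0.
\end{equation}
We have $|(-\Delta)^s\zeta(y)|\le C(1+|y|)^{-N-2s}$. If $\beta=1$, the exponent improves to $-N-2s-1$ because $\int\zeta\,dy=0$.

By Step 2, the region $|y|>\varepsilon\mu$ contributes $O(\mu^{-2s})$ to \eqref{eq:test}, and dominated convergence applies in the region $|y|\le\varepsilon\mu$. So \eqref{eq:test} holds with $e^{-i\beta y_2}U(y_1)$ in place of $\tilde v$. Integration in $y'$ evaluates the partial Fourier transform at $\xi'$ with $|\xi'|=\beta$, and we obtain
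$$
\int_\R U\,\big((\beta^2-\partial^2)^s\phi-\phi\big)\,dy_1=0.
$$
Lemma \ref{lem:half} now yields $a(-\Theta_s(\beta))=0$.

\emph{Step 4: conclusion.} The zeros of $a$ are simple and at least $\pi$ apart, and $0<\Theta_s(\beta)<\pi/4$. So $a$ has no zero in $(-\Theta_s(\beta),0]$. Since $Y(\mu-t)\to a(t)$ locally uniformly, the smallest zero of $J_\nu$ exceeding $\mu$ equals $\mu+\Theta_s(\beta)+o(1)$. By \eqref{eq:bracket} and $j_{\nu,n-1}\le j_{\nu+1,n-1}$, this zero is $j_{\nu,n}$. In particular, $\nu/j_{\nu,n}\to\beta$, and the formula follows from the continuity of $\Theta_s$.

The statement for fixed $d$ follows from Lemma \ref{lem:Theta} and McMahon's expansion
\begin{equation}\label{eq:mcmahon}
j_{\nu,n}=\Big(n+\frac\nu2-\frac14\Big)\pi+o(1),\qquad n\to\infty.
\end{equation}
This completes the proof. \qed

\begin{remark}\label{rem:sharp}
For every $d\ge2$ and $s\in(0,1)$, Theorem \ref{thm:asym} gives $\mu_{d+5,n}-\mu_{d,n+1}\to\pi/4$ as $n\to\infty$. So $\lambda_{d,n+1}<\lambda_{d+5,n}<\lambda_{d+6,n}$ for all large $n$, and the chain \eqref{eq:order} cannot be extended. The bound $N(N+3)/2$ in Theorem \ref{thm:order} cannot be increased in general either. Indeed, since $j_{0,2}<j_{3,1}$, Lemma \ref{lem:analytic} shows that $\lambda_6=\lambda_{2,2}$ in the disc when $s$ is close to $1$.
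\end{remark}

\section{Proof of Theorem \ref{thm:bourget}}
Put $\nu_0=N/2-1$. By Siegel's theorem \cite[Section 15.28]{W}, $j_{\nu_0+l,n}\ne j_{\nu_0+l',n'}$ whenever $l\ne l'$. By Lemma \ref{lem:analytic}, the difference $\lambda_{N+2l,n}-\lambda_{N+2l',n'}$ is therefore an analytic function of $s\in(0,1]$ which does not vanish at $s=1$. Its zeros are isolated. Taking the union over all indices, we conclude that $E_N$ is at most countable.

If $s\notin E_N$, then the numbers $\lambda_{N+2l,n}$ are pairwise distinct, by the definition of $E_N$ and Lemma \ref{lem:zero}. Every eigenfunction then has the form \eqref{eq:sep}, and (i) follows from Theorem \ref{thm:nodal}.

It remains to prove (ii), together with the density of $E_N$. Let $0<s_1<s_2<1$ and $D(s)=\Theta_s(0)-\Theta_s(1)$. By Lemma \ref{lem:Theta}, we can choose $c$ with $D(s_2)<c<D(s_1)$.

Recall that $j_{\nu,1}=\nu+c_0\nu^{1/3}+o(1)$ as $\nu\to\infty$, with an absolute constant $c_0$. Hence $j_{\nu+k,1}-j_{\nu,1}\to k$ for each fixed $k\in\N$. Since $\N$ is dense modulo $\pi$, every point of $\R/\pi\mathbb Z$ is a limit point of the sequence $(j_{\nu_0+l,1})_{l\in\N}$. In view of \eqref{eq:mcmahon}, there are $l_i,n_i\to\infty$ such that
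$$
j_{\nu_0,n_i}-j_{\nu_0+l_i,1}\to c.
$$
We have $\nu_0/j_{\nu_0,n_i}\to0$ and $(\nu_0+l_i)/j_{\nu_0+l_i,1}\to1$. So, for each fixed $s$, Theorem \ref{thm:asym} gives
$$
\mu_{N,n_i}-\mu_{N+2l_i,1}\to c-D(s).
$$
For large $i$, the left-hand side is negative at $s=s_1$ and positive at $s=s_2$. By Lemma \ref{lem:analytic}, it vanishes at some $s\in(s_1,s_2)$. This $s$ belongs to $E_N$, and the eigenvalue $\lambda_{N,n_i}=\lambda_{N+2l_i,1}$ has both a radial and a nonradial eigenfunction. \qed

\end{document}
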